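\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of scattering for gKdV]{A short proof of large data scattering for the defocusing supercritical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k>4$ be even. Farah, Linares, Pastor and Visciglia proved, by concentration compactness and rigidity, that every $H^1$ solution of $\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0$ scatters in $H^1$. We give a short direct proof. Completing a square yields an interaction Morawetz bound of size $T^{1/3}$ on time intervals of length $T$, and this growth is overcome by the $t^{-1/2}$ decay of the linear flow away from frequency zero.
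\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of real-valued solutions to the initial value problem (IVP) for the defocusing generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0,\quad x\in\R,\ t\in\R,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Throughout, $k>4$ is an even integer, so the problem is $L^2$-supercritical. Its solutions conserve the mass and the energy,
\[
M[u]=\int u^2\,dx,\qquad E[u]=\int\Big(\frac12u_x^2+\frac1{k+2}u^{k+2}\Big)dx.
\]
Both terms of the energy are nonnegative. The local theory of Kenig, Ponce and Vega \cite{KPV} can therefore be iterated, with the following classical outcome (see also Kato \cite{Kato} for regular data).

\begin{theorem}[Global well-posedness]\label{gwp}
For each $u_0\in H^1(\R)$ the IVP \eqref{gkdv} has a global solution $u\in C(\R;H^1)$, and
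\begin{equation}\label{apriori}
\sup_{t\in\R}\|u(t)\|_{H^1}^2\le M[u_0]+2E[u_0].
\end{equation}
For each compact interval $I$, the map $u_0\mapsto u$ is continuous from $H^1$ to $C(I;H^1)$. If $u_0\in H^s$ for all $s$, then $u\in C^1(\R;H^s)$ for all $s$.
\end{theorem}

The question is whether these solutions become linear as $t\to\pm\infty$. For small data this was studied by Ponce and Vega \cite{PV} and in \cite{KPV}. For large data, the basic mechanism was found by Tao \cite{Tao}, who showed that the center of energy moves to the left faster than the center of mass. Dodson \cite{Dodson} turned this monotonicity into an interaction Morawetz estimate. Combining it with the reduction of Killip, Kwon, Shao and Visan \cite{KKSV}, he proved $L^2$ scattering for $k=4$. The supercritical case was settled by Farah, Linares, Pastor and Visciglia \cite{FLPV}, and it is their theorem that we reprove.

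\begin{theorem}\label{main}
Let $k>4$ be even, let $u_0\in H^1(\R)$, and let $u$ be the solution in Theorem \ref{gwp}. Then there are $\phi^+,\phi^-\in H^1(\R)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-U(t)\phi^\pm\|_{H^1}=0.
\]
\end{theorem}

In this statement $U(t)=e^{-t\partial_x^3}$ is the Airy group, that is, the Fourier multiplier with symbol $e^{it\xi^3}$.

The proof in \cite{FLPV}, which is the only earlier one we know, follows the scheme of Kenig and Merle \cite{KM}. It develops a perturbation theory at the critical regularity, a linear profile decomposition and nonlinear profiles. It then constructs a minimal non-scattering solution, proves that its orbit is precompact modulo translations, and excludes it by a rigidity theorem. Later results for equations of Benjamin--Ono type, by Kim and Kwon \cite{KK} and by Campos, Linares and Santos \cite{CLS}, also rest on compactness and rigidity.

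None of these steps is needed below, and neither are the fractional Leibniz and chain rules. We take from the literature only Theorem \ref{gwp} and two linear estimates. The argument has three parts.
\begin{enumerate}
\item On a time interval of any length where $|u|$ is small, $u$ is close to a linear solution, and the $L^1_{t,x}$ norm of the nonlinearity $\partial_x(u^{k+1})$ is $O(1)$.
\item By an interaction Morawetz estimate, $|u|$ fails to be small on only $O(T^{1/3})$ out of any $T$ consecutive unit time intervals. Hence the $L^1_{t,x}$ norm of the nonlinearity over a time $T$ is $O(T^{1/3})$.
\item On a compact set of nonzero frequencies, $U(t)$ maps $L^1$ to $L^\infty$ with norm $O(t^{-1/2})$. Since $1/3<1/2$, the distant past has little effect on the amplitude. So once $|u|$ has been small for long enough, it stays small.
\end{enumerate}

Several ideas here are borrowed. The local conservation laws and the sign behind (2) are due to Tao \cite{Tao}, who obtains the sign from the Gram matrix of $u$, $u_{xx}$ and $u^{k+1}$. The interaction functional is the one used in \cite{FLPV}, following \cite{Dodson}. Separating the recent from the distant past in Duhamel's formula goes back to Morawetz and Strauss \cite{MS}, and Dodson and Murphy \cite{DM} used it to avoid concentration compactness for the Schr\"odinger equation. The closest argument to ours is that of Arora, Dodson and Murphy \cite{ADM} for the radial Schr\"odinger equation in two dimensions, where a sublinearly growing Morawetz bound is played against a non-integrable dispersive kernel. What we add is a way of completing the square that localizes Tao's inequality at scale $R$, with error $O(R^{-2})$, for an arbitrary solution, and the use of Kato smoothing to pass to the nonlinearity with no loss in the exponent $1/3$.

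Section \ref{sec2} fixes the notation and records the linear estimates. Parts (1) and (2) are carried out in Sections \ref{sec3} and \ref{sec4}. Part (3) and the proof of Theorem \ref{main} occupy Section \ref{sec5}.

\section{Notation and Preliminaries}\label{sec2}

We set $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\|f\|_{H^s}^2=\frac1{2\pi}\int(1+\xi^2)^s|\widehat f(\xi)|^2d\xi$. Then $U(t)$ is an isometry of $H^s$, and $\|f\|_{L^\infty}\le\|f\|_{H^1}$. For a time interval $I$, of length $|I|$, we write
\[
\|f\|_{L^p_xL^q_I}=\big\|\,\|f(\cdot,x)\|_{L^q(I)}\big\|_{L^p_x(\R)},\qquad
\|f\|_{L^q_IL^p_x}=\big\|\,\|f(t,\cdot)\|_{L^p(\R)}\big\|_{L^q_t(I)}.
\]

From now on we fix $A>0$, and $u$ denotes a solution of \eqref{gkdv} with $M[u_0]+2E[u_0]<A^2$. By \eqref{apriori},
\[
\|u(t)\|_{L^\infty}\le\|u(t)\|_{H^1}\le A,\qquad t\in\R.
\]
The letter $c$ stands for positive constants that depend only on $k$ and $A$, and $X\lesssim Y$ means $X\le cY$. Further dependence is shown by a subscript, as in $c_\varepsilon$.

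We call $u$ \emph{smooth} if $u_0\in H^s$ for all $s$. By Theorem \ref{gwp}, on a compact interval $I$ every solution is a limit in $C(I;H^1)$ of smooth solutions with the same $A$.

Our first linear estimate is due to Kenig, Ponce and Vega.

\begin{lemma}\label{linear}
Let $I$ be a compact interval, let $t_0\in I$, and let $z\in C(I;L^2)$ solve $\partial_tz+\partial_x^3z=\partial_xF+G$. Then, with an absolute implicit constant,
\[
\|z\|_{L^\infty_IL^2_x}+\|z\|_{L^5_xL^{10}_I}+\|z_x\|_{L^\infty_xL^2_I}
\lesssim\|z(t_0)\|_{L^2}+\|F\|_{L^1_xL^2_I}+\|G\|_{L^1_IL^2_x}.
\]
\end{lemma}

\begin{proof}
See \cite{KPV}. The estimate is stated in this form in \cite[Lemma 2.1]{KKSV}.
\end{proof}

The second is the dispersive estimate away from frequency zero.

\begin{lemma}\label{dispersive}
If $\widehat\psi\in C_0^\infty(\R\setminus\{0\})$, then $\|U(t)\psi\|_{L^\infty}\le c_\psi t^{-1/2}$ for $t>0$.
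\end{lemma}

\begin{proof}
We have $U(t)\psi(x)=\frac1{2\pi}\int e^{i(x\xi+t\xi^3)}\widehat\psi(\xi)\,d\xi$. The second derivative of the phase is $6t\xi$, and $|\xi|$ is bounded below on the support of $\widehat\psi$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} gives the bound, uniformly in $x$.
\end{proof}

\section{A sufficient condition for scattering}\label{sec3}

Since $k\ge6$, the nonlinearity has at least two more factors than the quintic one. We estimate the extra factors in $L^\infty$.

\begin{lemma}[Small amplitude]\label{small}
There are $\eta\in(0,1)$ and $c_0>0$, depending only on $k$ and $A$, with the following property. If $I=[t_0,t_1]$ and $\alpha:=\|u\|_{L^\infty(I\times\R)}<\eta$, then
\begin{align}
\|u(t_1)-U(t_1-t_0)u(t_0)\|_{H^1}&\le c_0\alpha^2,\label{almostlinear}\\
\int_I\|\partial_x(u^{k+1})(t)\|_{L^1}\,dt&\le c_0.\label{smallL1}
\end{align}
\end{lemma}

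\begin{proof}
All quantities in the statement are continuous in $u\in C(I;H^1)$, so we may assume that $u$ is smooth. For $t\in I$ put
\[
S(t)=\|u\|_{L^5_xL^{10}_{[t_0,t]}}+\|u_x\|_{L^5_xL^{10}_{[t_0,t]}}.
\]
Lemma \ref{linear}, applied to $u$ and $u_x$ with $F=0$, shows that $S(t_1)<\infty$. By dominated convergence $S$ is continuous, and $S(t_0)=0$.

On $I\times\R$ we have $u^k\le\alpha^2u^4$, so H\"older's inequality gives
\begin{equation}\label{holder}
\|u^{k+1}\|_{L^1_xL^2_{[t_0,t]}}+\|\partial_x(u^{k+1})\|_{L^1_xL^2_{[t_0,t]}}\lesssim\alpha^2S(t)^5.
\end{equation}
Applying Lemma \ref{linear} to $u$ and $u_x$ again, now with $G=0$, we get
\[
S(t)\le c_1\big(1+\alpha^2S(t)^5\big),\qquad c_1=c_1(k,A).
\]
Choose $\eta\in(0,1)$ with $\eta^2(2c_1)^5<1$. Then $S$ cannot take the value $2c_1$, and hence $S(t_1)<2c_1$.

The left side of \eqref{holder} is thus $O(\alpha^2)$. Lemma \ref{linear} for $z=u-U(t-t_0)u(t_0)$ and for $z_x$ now gives \eqref{almostlinear}. For $z=u$ it gives $\|u_x\|_{L^\infty_xL^2_I}\lesssim1$. Since $u^k\le|u|^5$ on $I\times\R$, we conclude that
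\[
\int_I\int u^k|u_x|\,dx\,dt\le\|u^5\|_{L^1_xL^2_I}\|u_x\|_{L^\infty_xL^2_I}\lesssim S(t_1)^5\lesssim1,
\]
which is \eqref{smallL1}.
\end{proof}

\begin{corollary}[Decay implies scattering]\label{criterion}
If $\|u(t)\|_{L^\infty}\to0$ as $t\to+\infty$, then there is $\phi^+\in H^1$ such that $\|u(t)-U(t)\phi^+\|_{H^1}\to0$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
For $t_0$ large and $t_1>t_0$, estimate \eqref{almostlinear} gives
\[
\|U(-t_1)u(t_1)-U(-t_0)u(t_0)\|_{H^1}\le c_0\sup_{t\ge t_0}\|u(t)\|_{L^\infty}^2.
\]
So $U(-t)u(t)$ is Cauchy in $H^1$ as $t\to+\infty$, and we take $\phi^+$ to be its limit.
\end{proof}

\section{Interaction Morawetz estimate}\label{sec4}

In this section we show that the hypothesis of Lemma \ref{small} holds most of the time. Write $b=u^{k+2}\ge0$. Following \cite{Tao}, we consider the densities and currents of mass and energy,
\begin{align*}
\rho&=u^2,& j&=3u_x^2+\tfrac{2(k+1)}{k+2}\,b,\\
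e&=\tfrac12u_x^2+\tfrac1{k+2}\,b,& \kappa&=\tfrac32u_{xx}^2+2(k+1)u^ku_x^2+\tfrac12u^{2k+2}.
\end{align*}
For smooth solutions they satisfy
\begin{equation}\label{laws}
\partial_t\rho+\partial_x^3\rho=\partial_xj,\qquad \partial_te+\partial_x^3e=\partial_x\kappa.
\end{equation}
Indeed, with $f=u^{k+1}$, the equation gives
\begin{align*}
(\partial_t+\partial_x^3)\,u^2&=2uf_x+6u_xu_{xx},\\
(\partial_t+\partial_x^3)\,\tfrac12u_x^2&=u_xf_{xx}+3u_{xx}u_{xxx},\\
(\partial_t+\partial_x^3)\,\tfrac1{k+2}b&=ff_x+2f_xu_{xx}+f_{xx}u_x.
\end{align*}
The first right side is $\partial_xj$. The other two add up to $\partial_x(\frac32u_{xx}^2+2u_xf_x+\frac12f^2)=\partial_x\kappa$.

\subsection{An a priori estimate}

The next bound holds for every solution, with no assumption of compactness or spatial decay.

\begin{proposition}\label{morawetz}
For every compact interval $I$ with $|I|\ge1$,
\begin{equation}\label{mor}
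\int_I\iint_{|x-y|\le1}u(t,x)^{k+2}\,u(t,y)^{k+2}\,dx\,dy\,dt\lesssim|I|^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
The left side is continuous in $u\in C(I;H^1)$, so we may assume that $u$ is smooth. Fix an even function $\varphi\in C_0^\infty(\R)$ with $\varphi\ge0$ and $\varphi=1$ on $[-1,1]$. For $R\ge1$ define
\[
w(x)=\varphi(x/R),\qquad B(g_1,g_2)=\iint w(x-y)g_1(x)g_2(y)\,dx\,dy.
\]
The form $B$ is symmetric. Moving derivatives onto $w$, we see that
\begin{equation}\label{error}
|B(\partial_x^mg_1,\partial_x^ng_2)|\lesssim R^{-m-n}\|g_1\|_{L^1}\|g_2\|_{L^1},\qquad 0\le m,n\le2.
\end{equation}

Let $Q(x)=\int_0^xw(s)\,ds$ and
\[
Z(t)=\iint Q(x-y)\rho(t,x)e(t,y)\,dx\,dy,
\]
so that $|Z(t)|\lesssim R$. Differentiate $Z$ using \eqref{laws} and integrate by parts. The two terms containing $Q'''$ cancel, which leaves
\begin{equation}\label{Zprime}
Z'(t)=B(\rho,\kappa)-B(j,e).
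\end{equation}
To compare these two terms, set
\[
\lambda=\frac{k+4}{3(k+2)},\quad \mu=\frac{k-2}{3(k+2)},\quad h=u_x^2+\lambda b,\quad v=-u_{xx}+\lambda u^{k+1}.
\]
Note that $0<\lambda<1/2$ and $\mu>0$, and that $\rho$, $b$ and $h$ have $L^1_x$ norms $O(1)$.

First, $j=3(h+\mu b)$ and $e=\frac12(h-\mu b)$. By the symmetry of $B$,
\begin{equation}\label{je}
B(j,e)=\tfrac32B(h,h)-\tfrac32\mu^2B(b,b).
\end{equation}
Next, since $b_{xx}=(k+2)\big(u^{k+1}u_{xx}+(k+1)u^ku_x^2\big)$, we have pointwise
\[
\tfrac32v^2+\tfrac{3\lambda}{k+2}\,b_{xx}
=\tfrac32u_{xx}^2+3\lambda(k+1)u^ku_x^2+\tfrac32\lambda^2u^{2k+2}\le\kappa.
\]
The inequality holds because $\lambda<1/2$ and $k$ is even. As $w$ and $\rho$ are nonnegative, it follows from this and \eqref{error} that
\begin{equation}\label{rhokappa}
B(\rho,\kappa)\ge\tfrac32B(u^2,v^2)-cR^{-2}.
\end{equation}
Now we complete a square:
\begin{equation}\label{square}
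B(u^2,v^2)-B(uv,uv)=\frac12\iint w(x-y)\big(u(x)v(y)-v(x)u(y)\big)^2dx\,dy\ge0.
\end{equation}
Finally, $uv=h-\frac12\rho_{xx}$, so \eqref{error} gives
\begin{equation}\label{uv}
B(uv,uv)=B(h,h)-B(h,\rho_{xx})+\tfrac14B(\rho_{xx},\rho_{xx})\ge B(h,h)-cR^{-2}.
\end{equation}

When \eqref{je}--\eqref{uv} are inserted in \eqref{Zprime}, the terms $B(h,h)$ cancel and we obtain
\[
Z'(t)\ge\tfrac32\mu^2B(b,b)-cR^{-2}.
\]
Hence $\int_IB(b,b)\,dt\lesssim R+|I|R^{-2}$. Since $w=1$ on $[-1,1]$, the choice $R=|I|^{1/3}$ proves \eqref{mor}.
\end{proof}

\subsection{Times of large amplitude}

We use \eqref{mor} only to count the unit time intervals on which $|u|$ is not small.

\begin{corollary}\label{sparse}
The solution $u$ has the following properties.
\begin{itemize}
\item[(i)] For all $\varepsilon,L>0$ there is $t_0\ge0$ such that $\|u\|_{L^\infty([t_0,t_0+L]\times\R)}<\varepsilon$.
\item[(ii)] For every compact interval $I$ with $|I|\ge1$,
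\[
\int_I\|\partial_x(u^{k+1})(t)\|_{L^1}\,dt\lesssim|I|^{1/3}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
The equation gives $\|\partial_tu\|_{H^{-2}}\lesssim1$. Interpolating with the $H^1$ bound, we get $\|u(t)-u(s)\|_{H^{3/4}}\lesssim|t-s|^{1/12}$. Sobolev's embedding then yields
\begin{equation}\label{modulus}
|u(t,x)-u(s,y)|\lesssim|t-s|^{1/12}+|x-y|^{1/2}.
\end{equation}

Given $\varepsilon>0$, call an interval $J=[n,n+1]$, $n\in\Z$, \emph{bad} if $\|u\|_{L^\infty(J\times\R)}\ge\varepsilon$. By \eqref{modulus} there is $r=r(\varepsilon,k,A)\in(0,1)$ such that, for each bad $J$, the strip $J\times\R$ contains a square of side $r$ on which $|u|\ge\varepsilon/2$. So each bad interval contributes at least $r^3(\varepsilon/2)^{2k+4}$ to the integral in \eqref{mor}.

It follows that an interval with integer endpoints and length $N\ge1$ contains at most $c_\varepsilon N^{1/3}$ bad intervals. Its other unit intervals merge into at most $c_\varepsilon N^{1/3}+1$ compact intervals $K$. These have total length at least $N-c_\varepsilon N^{1/3}$, and each satisfies $\|u\|_{L^\infty(K\times\R)}<\varepsilon$.

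For (i), apply this to $[0,N]$. If $N$ is large, one of the intervals $K$ is longer than $L$.

For (ii), enlarge $I$ to an interval with integer endpoints and length $N\le3|I|$, and take $\varepsilon=\eta$. Each $K$ contributes at most $c_0$ to the integral, by \eqref{smallL1}. Each bad interval contributes $O(1)$, because
\[
\|\partial_x(u^{k+1})\|_{L^1}\le(k+1)\|u\|_{L^\infty}^{k-1}\|u\|_{L^2}\|u_x\|_{L^2}\lesssim1.
\]
There are $O(N^{1/3})$ intervals in all, and (ii) follows.
\end{proof}

\section{Decay of the solution and proof of the main theorem}\label{sec5}

We first show that the linear evolution of $u(t_0)$ decays uniformly in $t_0$.

\begin{proposition}[Uniform dispersion]\label{uniform}
We have
\[
\lim_{\tau\to+\infty}\ \sup_{t_0\ge0}\|U(\tau)u(t_0)\|_{L^\infty}=0.
\]
\end{proposition}

\begin{proof}
Let $0<\delta<1$. Choose $\widehat\psi\in C_0^\infty(\R\setminus\{0\})$ with $0\le\widehat\psi\le1$ and $\widehat\psi(\xi)=1$ for $\delta\le|\xi|\le1/\delta$. By the Cauchy--Schwarz inequality,
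\begin{equation}\label{cutoff}
\|g-\psi*g\|_{L^\infty}\le\int_{|\xi|\notin[\delta,1/\delta]}|\widehat g(\xi)|\,d\xi\lesssim\delta^{1/2}\|g\|_{H^1}.
\end{equation}
Let $t_0\ge0$, $\tau\ge1$ and $t=t_0+\tau$. Duhamel's formula, which holds in $L^2$, gives
\begin{equation}\label{duhamel}
\psi*U(\tau)u(t_0)=(U(t)\psi)*u_0+\int_0^{t_0}(U(t-s)\psi)*\partial_x(u^{k+1})(s)\,ds.
\end{equation}

In the first term we split $u_0$ at $|x|=\sqrt\tau$. By Lemma \ref{dispersive},
\[
\|(U(t)\psi)*u_0\|_{L^\infty}\le c_\psi\tau^{-1/2}\|u_0\|_{L^1(|x|\le\sqrt\tau)}+\|\psi\|_{L^2}\|u_0\|_{L^2(|x|>\sqrt\tau)}.
\]
The right side does not depend on $t_0$. It tends to zero as $\tau\to+\infty$, since $\|u_0\|_{L^1(|x|\le\sqrt\tau)}\lesssim\tau^{1/4}$.

For the second term, cover $[0,t_0]$ by the intervals
\[
I_m=\{s:2^m\tau\le t-s\le2^{m+1}\tau\},\qquad m=0,1,2,\dots
\]
By Lemma \ref{dispersive} and Corollary \ref{sparse}(ii), the $L^\infty$ norm of the integral in \eqref{duhamel} is at most
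\[
c_\psi\sum_{m\ge0}(2^m\tau)^{-1/2}\int_{I_m}\|\partial_x(u^{k+1})(s)\|_{L^1}\,ds
\lesssim c_\psi\sum_{m\ge0}(2^m\tau)^{-\frac12+\frac13}\lesssim c_\psi\tau^{-1/6}.
\]

Thus $\|\psi*U(\tau)u(t_0)\|_{L^\infty}\to0$ uniformly in $t_0\ge0$. Taking $g=U(\tau)u(t_0)$ in \eqref{cutoff}, we obtain
\[
\limsup_{\tau\to+\infty}\ \sup_{t_0\ge0}\|U(\tau)u(t_0)\|_{L^\infty}\lesssim\delta^{1/2}.
\]
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\varepsilon<\min\{\eta,1/(2c_0)\}$, with $\eta$ and $c_0$ as in Lemma \ref{small}. By Proposition \ref{uniform} there is $L>0$ such that
\[
\|U(\tau)u(t_0)\|_{L^\infty}\le\varepsilon/2\qquad\text{for all }\tau\ge L\text{ and }t_0\ge0.
\]
By Corollary \ref{sparse}(i) we can then choose $t_0\ge0$ with $\|u(t)\|_{L^\infty}<\varepsilon$ on $[t_0,t_0+L]$.

We claim that $\|u(t)\|_{L^\infty}<\varepsilon$ for all $t\ge t_0$. Otherwise, by continuity, there is a first time $t_1>t_0$ with $\|u(t_1)\|_{L^\infty}=\varepsilon$, and necessarily $t_1-t_0>L$. Lemma \ref{small} applies on $[t_0,t_1]$ with $\alpha=\varepsilon$ and gives
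\[
\varepsilon=\|u(t_1)\|_{L^\infty}\le\|U(t_1-t_0)u(t_0)\|_{L^\infty}+c_0\varepsilon^2\le\frac\varepsilon2+c_0\varepsilon^2<\varepsilon.
\]
This contradiction proves the claim.

As $\varepsilon$ can be taken arbitrarily small, $\|u(t)\|_{L^\infty}\to0$ as $t\to+\infty$, and Corollary \ref{criterion} provides $\phi^+$. Both \eqref{gkdv} and the linear equation are invariant under $(t,x)\mapsto(-t,-x)$, so the same result for $u(-t,-x)$ provides $\phi^-$.
\end{proof}

\begin{remark}
The proof in \cite{FLPV} also shows that $u\in L^{5k/4}_xL^{5k/2}_\R$, and this follows from the argument above too. Take $T$ such that $\|u(t)\|_{L^\infty}\le\eta/2$ for $|t|\ge T$. The bound $S<2c_1$ in the proof of Lemma \ref{small} does not depend on the length of the interval, so Fatou's lemma gives $u\in L^5_xL^{10}_I$ for $I=[T,\infty)$ and $I=(-\infty,-T]$. Lemma \ref{linear} with $F=0$ covers $I=[-T,T]$. It remains to note that $|u|^{5k/2}\lesssim|u|^{10}$, so that
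$\|u\|_{L^{5k/4}_xL^{5k/2}_\R}^{5k/4}\lesssim\|u\|_{L^5_xL^{10}_\R}^5<\infty$.
\end{remark}

\end{document}
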